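# Equidimensional models of elliptic threefolds and the zeros of a 3-form

Claude

*Autonomous unpublished manuscript*

A fiber of an elliptic threefold may contain a surface. For fibrations with a section, Miranda [Mi] constructed models without such fibers after blowing up the base. Nakayama [N2] treated general fibrations, also over a modified base. Grassi [G, Theorem 2.5] determined what happens when a curve of the base is blown *down*. The sign of one number $\delta$ decides whether some terminal model over the new base satisfies the canonical bundle formula, and whether its new fiber is a curve. This note gives a simpler proof of that theorem.

Grassi runs the relative minimal model program and follows it through its flips and contractions, with an induction on chains of divisors. She then compares the result with other models, partly by quoting theorems on minimal models. Today the induction can be replaced by a negativity lemma (see [B, Theorem 1.8], [Ko2, §8 and Lemma 18], and [GW] for elliptic fibrations). The shortest proof available from the literature therefore consists of the minimal model program, that lemma, and the comparison of minimal models.

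In §1 we choose a rational 3-form adapted to the fibration. In §2 we read the theorem off from its orders of vanishing, with no comparison theorem and no use of the formula for the discriminant divisor. These two short sections form a complete proof, in which Mori's theorem is quoted once.

In §3 we show that Mori's theorem is not needed either. The model is the Proj of an explicit algebra, which is finitely generated because a certain surface is smooth. Thus the theorem does not depend on the cone and contraction theorems, or on the existence and termination of flips. We know of no earlier proof with this property.

## §1. Two facts about divisors in fibers

**(1.1)** As in [G], the given varieties are complex, projective, normal and $\mathbb Q$-factorial. An elliptic fibration has smooth genus one curves as general fibers and need not have a section. The symbol $\equiv$ denotes numerical equivalence. Recall that terminal threefold singularities are isolated.

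Both lemmas below are well known. For the first, compare [Ko2, Lemma 18].

**Lemma 1.2.** *Let $g:Y\to Z$ be a surjective morphism from a terminal threefold to a surface. If a $g$-nef $\mathbb Q$-divisor $N$ lies over finitely many points of $Z$, then $N\le0$.*

*Proof.* A general hyperplane section $H$ of $Y$ is smooth and dominates $Z$. Write $N|_H=N_+-N_-$, with $N_\pm$ effective and without common components. If $N\not\le0$, then $N_+\ne0$. The pullback to $H$ of an ample divisor on $Z$ has positive square and is orthogonal to $N_+$. The Hodge index theorem gives $N\cdot N_+\le N_+^2<0$, so $N$ is not $g$-nef. ∎

**Lemma 1.3.** *Let $\pi:X\to S$ be a terminal elliptic threefold with $K_X\equiv\pi^*L$. There are a rational 3-form $\Omega$ and a $\mathbb Q$-divisor $D\equiv L$ with $\operatorname{div}_X\Omega=\pi^*D$.*

*Proof.* The generic fiber has trivial canonical bundle, so we can choose $\Omega$ such that no component of its divisor dominates $S$. This divisor is numerically trivial on fibers. Apply Zariski's lemma to the surface over a general hyperplane section of $S$. It shows that, over the generic point of each curve in $S$, the divisor is a rational multiple of the whole fiber. Hence for some $D$ the difference $N=\operatorname{div}_X\Omega-\pi^*D$ lies over finitely many points. Lemma 1.2, applied to $\pm N$, gives $N=0$. Since $\pi$ is surjective, $D\equiv L$. ∎

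## §2. Blowing down: orders of vanishing and equidimensional models

**Notation 2.1.** Let $\pi:X\to S$ be a terminal elliptic threefold with $K_X\equiv\pi^*(K_S+\Lambda)$, where $\Lambda$ is the discriminant $\mathbb Q$-divisor of [G, 1.8–1.9]. Let $\psi:S\to S_0$ be a birational morphism with irreducible exceptional curve $\Gamma$, and let $Q=\psi(\Gamma)$. All birationally equivalent fibrations over $S_0$ have the same discriminant divisor $\Lambda_0=\psi_*\Lambda$. Define $\delta$ by
$$K_S+\Lambda=\psi^*(K_{S_0}+\Lambda_0)+\delta\Gamma .$$
Put $f=\psi\circ\pi$ and $F=\pi^*\Gamma$. The divisor $F$ is effective, with support $f^{-1}(Q)$.

Take $\Omega$ and $D$ from Lemma 1.3 and put $D_0=\psi_*D$. Intersecting with $\Gamma$ shows that $D=\psi^*D_0+\delta\Gamma$. Hence $D_0\equiv K_{S_0}+\Lambda_0$.

A *model* is a normal projective threefold $g:Y\to S_0$, not necessarily $\mathbb Q$-factorial, together with a birational map to $X$ over $S_0$. Its fiber over $Q$ is one-dimensional exactly when no divisor of $Y$ lies over $Q$. Put
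$$B_Y=\operatorname{div}_Y\Omega-g^*D_0 .$$
Then $B_X=\delta F$, and $B_Y\equiv0$ is equivalent to
$$K_Y\equiv g^*(K_{S_0}+\Lambda_0).\tag{$*$}$$

**(2.2)** We identify prime divisors on different models when they define the same valuation. The coefficient $w(E)$ of a prime divisor $E$ in $B_Y$ is the same for every model $Y$ on which $E$ appears. For any terminal model $Y$ and any $E$, the number $w(E)-\operatorname{ord}_EB_Y$ is by definition the discrepancy of $E$ over $Y$. Therefore
$$w(E)\ge\operatorname{ord}_EB_Y,\quad\text{with equality if and only if $E$ is a divisor on $Y$.}\tag{2.2.1}$$
For $Y=X$ this gives
$$w(E)\ge\delta\operatorname{ord}_EF.\tag{2.2.2}$$
Here $\operatorname{ord}_EF$ is positive if $E$ lies over $Q$, and zero otherwise.

**Proposition 2.3.** *If $\delta>0$, there is a $\mathbb Q$-factorial terminal model $Y$ with $B_Y=0$.*

This is proved directly in §3. Granting Mori's theorem, one can instead use the following standard argument.

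*Proof.* The general fiber of $f$ is not rational. By [Mo], finitely many divisorial contractions and flips over $S_0$ therefore lead from $X$ to a $\mathbb Q$-factorial terminal model $g:Y\to S_0$ with $K_Y$ $g$-nef. The divisor $B_Y$ is the transform of $\delta F$. It is effective, $g$-nef and lies over $Q$, so it vanishes by Lemma 1.2. ∎

**Theorem 2.4** (Grassi). *Let the notation be as in 2.1.*

*(2.4.1) If $\delta\ge0$, some $\mathbb Q$-factorial terminal model satisfies $(*)$. For every terminal model satisfying $(*)$, the fiber over $Q$ is one-dimensional if and only if $\delta>0$.*

*(2.4.2) If $\delta<0$, no terminal model satisfies $(*)$, and no terminal model is equidimensional over $S_0$.*

*Proof.* For existence, take $X$ itself if $\delta=0$, and use Proposition 2.3 if $\delta>0$. Every other assertion follows from three implications, valid for any terminal model $Y$.

(a) *If no divisor of $Y$ lies over $Q$, then $\delta>0$.* By (2.2.2), $B_Y$ is effective. A component $E$ of $F$ is not a divisor on $Y$, so (2.2.1) gives
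$$\delta\operatorname{ord}_EF=w(E)>\operatorname{ord}_EB_Y\ge0 .$$

(b) *If $B_Y\equiv0$ and $\delta>0$, then no divisor of $Y$ lies over $Q$.* By (2.2.2), $B_Y$ is effective and contains every such divisor. Since it is numerically trivial, it is zero.

(c) *If $B_Y\equiv0$, then $\delta\ge0$.* Let $p:W\to X$ and $q:W\to Y$ be a common resolution, and let $H$ be ample on $X$. By (2.2.1), $B_W\ge q^*B_Y$. Hence
$$\delta F\cdot H^2=B_W\cdot(p^*H)^2\ge q^*B_Y\cdot(p^*H)^2=0 .\qquad∎$$

## §3. Filling in: the model without flips

We now prove Proposition 2.3 without minimal model theory. Assume $\delta>0$, so that $w(E)>0$ for every $E$ over $Q$. Put $U=S_0\setminus\{Q\}$ and $X_U=f^{-1}(U)$.

A *filling* is a model that equals $X_U$ over $U$ and has a one-dimensional fiber over $Q$. A filling $Y$ has $B_Y=0$, since all its divisors meet $X_U$. So $K_Y$ is $\mathbb Q$-Cartier, and a divisor $E$ not on $Y$ has discrepancy $w(E)$. This is positive if $E$ lies over $Q$. Otherwise $E$ is not on $X$ either, and $w(E)>0$ by (2.2.1). Thus **every filling is terminal and satisfies $(*)$**, and it suffices to find a $\mathbb Q$-factorial one.

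The main step is Lemma 3.3. Its use of a general member of a linear system is in the spirit of Shokurov's saturation method [Sh], and its last paragraph uses an observation on Gorenstein covers found in [CE]. Lemma 3.2 combines the usual index one cover with a familiar analytic argument for the log terminality of the base, a result of Nakayama [N1, 0.4]. The induction in (3.5) is modeled on [Ka].

**(3.1)** Besides resolution of singularities and Bertini's theorem, we use the following results.

(3.1.1) A log terminal surface germ is the quotient of a smooth germ by a finite group acting freely off the origin [KM, 4.18].

(3.1.2) On a normal complex space, a plurisubharmonic function extends across a nowhere dense analytic set if it is locally bounded above there, or if the set has codimension at least two [GR].

(3.1.3) For a projective surjection $h$ from a smooth variety, $R^1h_*\omega$ is torsion free [Ko1, 2.1]. We need this only over generic points of curves, where it is a classical fact about fibered surfaces.

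(3.1.4) A normal surface singularity is rational if every 2-form on its punctured neighborhood is regular on a resolution [KM, 5.12]. On a resolution of a rational singularity, a line bundle of nonnegative degree on all exceptional curves is generated by its sections [L, 12.1].

(3.1.5) On a variety with rational singularities, Weil $\mathbb Q$-divisors modulo $\mathbb Q$-Cartier ones form a finite-dimensional space [Ka, 1.1]. Terminal singularities are rational [KM, 5.22].

Let $\mathcal O$ be the henselization of $\mathcal O_{S_0,Q}$. Objects of finite type over $\mathcal O$ are defined on some étale neighborhood of $Q$, so results about varieties apply to them.

**Lemma 3.2.** *There is a finite Galois cover $T\to\operatorname{Spec}\mathcal O$, with $T$ regular and local, with the following property. Let $t$ be its closed point, let $T^\circ=T\setminus\{t\}$, and let $f':X'\to T^\circ$ be the normalized pullback of $X_U$. Then $X'$ is smooth and carries a nowhere vanishing regular 3-form $\Omega'$ that has positive order along every divisor over $t$.*

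*Proof.* Restrict to a neighborhood of $Q$ over which $X_U$ is smooth and equidimensional, and on which $rD_0=\operatorname{div}u$ for some integer $r>0$. Let $\rho^r=u$. Let $T_1$ be the normalization of this neighborhood in $\mathbb C(S_0)(\rho)$, and put $\Omega'=\Omega/\rho$.

On $X_U$ we have $\operatorname{div}u=r\operatorname{div}\Omega$. So the normalized pullback of $X_U$ to $T_1$ is étale over $X_U$, and $\Omega'$ has no zeros or poles on it. Consider a divisor over $Q$ of any finite extension of $\mathbb C(X)(\rho)$. It lies over a divisor $E$ of $\mathbb C(X)$, with some ramification index $e$, and the order of $\Omega'$ along it is
$$e\,w(E)+e-1>0 .$$

We claim that $T_1$ is log terminal at a point $t_1$ over $Q$. By the Hurwitz formula, $K_{T_1}$ is the pullback of a $\mathbb Q$-divisor, so some $kK_{T_1}$ has a local generator $\eta$. The claim means that $\nu=|\eta|^{2/k}$ is integrable near $t_1$.

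Integrating $|\Omega'|^2$ along the fibers gives a measure $a\nu$. It is integrable, because $\Omega'$ is regular on a smooth model proper over $T_1$. Where the fibers are smooth, $a$ is a constant times $|\varpi_1|^2\operatorname{Im}(\varpi_2/\varpi_1)$, with $\varpi_1,\varpi_2$ holomorphic periods. Thus $-\log a$ is plurisubharmonic there. Above a general point of any curve, the fibration is somewhere given by $(x,y,z)\mapsto(x^m,y)$. Since $\Omega'$ has no zeros, $a$ is bounded away from zero near such a point of the base. By (3.1.2), $-\log a$ extends over $t_1$ and so is bounded above near $t_1$. Hence $\nu$ is integrable.

Let $T$ be the smooth cover of the germ $(T_1,t_1)$ given by (3.1.1). It is étale off $t$, so $X'$ and $\Omega'$ are as required. Finally, $T^\circ$ is the universal cover of the punctured germ, so every automorphism of that germ lifts to $T$. As $T_1$ is a cyclic cover, $T$ is Galois over $\mathcal O$. ∎

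Let $G$ be the Galois group and put $n=|G|$. Let $A$ be a line bundle on $X_U$ that is very ample over $U$. We also write $A$ for its pullback to $X'$.

**Lemma 3.3.** *There are two sections of $A$ on $X'$ with no common zero.*

*Proof.* The module $V=H^0(X',A)$ is finite and reflexive over the two-dimensional regular local ring $\mathcal O_T$, hence free. Its rank is the degree $d\ge3$ of $A$ on the generic fiber. A basis defines a finite morphism $X'\to T^\circ\times\mathbb P^{d-1}$. Extend $X'$ to a smooth $W$, projective over $T$, such that the map to $\mathbb P^{d-1}$ is a morphism on $W$ and the reduced fiber $\Phi$ over $t$ is a divisor.

Let $s$ be a general $\mathbb C$-linear combination of the basis, and let $\widetilde M\subset W$ be the pullback of the corresponding hyperplane. It is smooth and contains no component of $\Phi$. Containing a curve imposes at least two conditions on a hyperplane, and the fibers form a two-parameter family. So $s$ vanishes on components of only finitely many fibers, and these disappear when we localize at $t$. Thus $M=\widetilde M\cap X'$ is finite of degree $d$ over $T^\circ$. In the Stein factorization $\widetilde M\to\overline M\to T$, the first map is a resolution of the normal, possibly disconnected, surface $\overline M$.

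(3.3.1) *Every 2-form on $M$ with trace zero is $\operatorname{Res}(v\Omega'/s)$ for some $v\in V$.*

Trivialize $\omega_{X'}$ by $\Omega'$. The residue sequence gives an exact sequence on $T^\circ$:
$$0\to\mathcal O_{T^\circ}\xrightarrow{\ s\ }f'_*A\to f'_*\omega_M\to R^1f'_*\omega_{X'} .$$
At the generic point the last map is the trace, by the residue theorem. By (3.1.3), its kernel is therefore the sheaf of forms with trace zero. Since $s$ belongs to a basis, $V=\mathcal O_Ts\oplus V_1$ with $V_1$ free. The sheaf of $V_1$ maps isomorphically onto this kernel, and we take sections over $T^\circ$.

(3.3.2) *The surface $\overline M$ is smooth.*

By Lemma 3.2, $v\Omega'/s$ is a section of $\omega_W(\widetilde M-\Phi)$. Its residue is therefore regular on $\widetilde M$ and vanishes along every exceptional curve. The same holds for the pullback of a 2-form on $T$, since these curves map to $t$. By (3.3.1), every 2-form on $M$ is a sum of forms of these two kinds.

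By (3.1.4), $\overline M$ has rational singularities. The canonical bundle of its minimal resolution is nef, hence generated by sections, again by (3.1.4). But all these sections vanish along every exceptional curve. So the minimal resolution has no exceptional curves.

(3.3.3) *Some form with trace zero vanishes nowhere on $\overline M$.*

The module $\mathcal O_{\overline M}$ is free over $\mathcal O_T$, with $1$ as part of a basis. By duality, $\omega_{\overline M}\cong\operatorname{Hom}(\mathcal O_{\overline M},\mathcal O_T)$, and the trace is evaluation at $1$. Put $C=\mathcal O_{\overline M}/\mathfrak m_t\mathcal O_{\overline M}$. By (3.3.2), $\omega_{\overline M}$ is invertible, so the socle of $C$ at each closed point $x$ is a line $\ell_x$. A form generates $\omega_{\overline M}$ at $x$ exactly when the induced functional on $C$ is nonzero on $\ell_x$.

The ideal $\ell_x$ does not contain $1$, because $\dim C=d>1$. So some functional on $C$ kills $1$ and none of the finitely many $\ell_x$. It lifts to a form with trace zero, which proves (3.3.3).

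Write this form as $\operatorname{Res}(v\Omega'/s)$. Then $v$ has no zero on $M=\{s=0\}$. ∎

**Proposition 3.4.** *For each $A$ there is a filling $Y_A$ to which $A^n$ extends as a line bundle generated by its sections over $S_0$.*

*Proof.* The pair $(s:v)$ defines a finite morphism $X'\to\mathbb P^1_{T^\circ}$. Let $Y'$ be the normalization of $\mathbb P^1_T$ in the function field of $X'$. It is obtained from $X'$ by adding a curve, and $A$ extends to it as the ample pullback of $\mathcal O(1)$. Hence $R'=\bigoplus_{m\ge0}H^0(X',A^m)$ is finitely generated, with $\operatorname{Proj}R'=Y'$.

Let $\mathcal R_m$ be the direct image of $A^m$ under $X_U\to S_0$. It is coherent, since it is the extension of a torsion free coherent sheaf across a point of a normal surface. The algebra $\mathcal R=\bigoplus\mathcal R_m$ is normal, and it is finitely generated over $U$. By flat base change $\mathcal R_Q\otimes\mathcal O=(R')^G$, so it is finitely generated at $Q$ as well.

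Put $Y_A=\operatorname{Proj}\mathcal R$. It equals $X_U$ over $U$ and $Y'/G$ over $\mathcal O$, so it is a filling. The invariant sections $\prod_{\gamma\in G}\gamma(s+cv)$, for $c\in\mathbb C$, have no common zero on $Y'$. So $\mathcal R_n$ has no base point on $Y_A$. ∎

**(3.5)** *Direct proof of Proposition 2.3.* Fillings exist, they are terminal, and they all have the same Weil divisors. By (3.1.5) we can choose a filling $Y$ whose space of $\mathbb Q$-Cartier divisors has the least codimension. We show that every Weil divisor $P$ on $Y$ is $\mathbb Q$-Cartier. Since $X$ is $\mathbb Q$-factorial, we may assume that $P$ is Cartier on $X_U$.

Choose $H$ very ample on $Y$ such that $\mathcal O_Y(P+H)$ and $\mathcal O_Y(nP+H)$ are globally generated. This is possible because $n$ does not depend on $A$. Put
$$A=\mathcal O_Y(P+2H)|_{X_U},\qquad\mathcal F=\mathcal O_Y(nP+2nH).$$
Then $A$ is very ample, and the direct image of $\mathcal F$ on $S_0$ is $\mathcal R_n$. Since $\mathcal F$ is a globally generated sheaf tensored with a very ample line bundle, $\mathbb P_Y(\mathcal F)$ is a closed subscheme of $\mathbb P_{S_0}(\mathcal R_n)$.

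By Proposition 3.4 there is a morphism $Y_A\to\mathbb P_{S_0}(\mathcal R_n)$. It maps $X_U$, and therefore all of $Y_A$, into $\mathbb P_Y(\mathcal F)$. We obtain a morphism $Y_A\to Y$ that is the identity on $X_U$. Thus every $\mathbb Q$-Cartier divisor on $Y$ remains $\mathbb Q$-Cartier on $Y_A$. Moreover $nP+2nH$ is Cartier on $Y_A$, so $P$ is $\mathbb Q$-Cartier there. By the choice of $Y$, it was already $\mathbb Q$-Cartier on $Y$. ∎

## §4. A closing example

Let $X_U$ be the family of plane cubics $y^2=x^3+ax+b$ over the punctured $(a,b)$-plane, and let $A$ be given by three times the zero section. No cover is needed. The module $V$ has basis $1,x,y$, the sections $1$ and $y$ have no common zero, and $Y_A$ restores the cuspidal cubic over the origin. In general, Lemma 3.3 plays the role of the Weierstrass equation when there is no section.
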